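\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mc}[1]{{\mathscr #1}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\ind}{\operatorname{ind}}

\title{A dimension formula for embedded pseudoholomorphic curves in symplectizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y$ be a three-manifold with a stable Hamiltonian structure, such as a mapping torus or a contact manifold. For nondegenerate periodic orbits, Hutchings bounded the dimensions of moduli spaces of embedded pseudoholomorphic curves in $\R\times Y$ by a relative index. We compute these dimensions exactly. For a generic almost complex structure, near an embedded curve in which no component is a translate of another, the moduli space is a manifold whose dimension is the relative index minus an explicit invariant of the braids at the ends. We also show that the same expression bounds the Hausdorff dimension when the orbits are arbitrarily degenerate. In particular, the index inequality holds with no assumption on the dynamics.
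\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $C$ be an embedded pseudoholomorphic curve in $\R\times Y$, and let $\mc{M}_C$ be its component in the moduli space of embedded curves. Hutchings \cite[Thm.\ 1.7]{h02} proved that for generic $J$,
\begin{equation}
\label{eqn:old}
\dim(\mc{M}_C)\le I(C),
\end{equation}
and that equality forces certain partition conditions on the multiplicities of the ends. Here $I$ is what is now called the ECH index. In that paper $Y$ is the mapping torus of a symplectomorphism $\phi$ of a surface, the periodic orbits are nondegenerate, and $\phi$ and $J$ are linear near them. This inequality underlies periodic Floer homology and embedded contact homology.

It has since been improved in several ways. Using the asymptotic analysis of Siefring \cite{s08}, Hutchings \cite{h09} removed the linearity assumption, allowed stable Hamiltonian structures and cobordisms, and proved that simple curves satisfy $\ind(C)\le I(C)-2\delta(C)$. Here $\ind$ is the Fredholm index and $\delta$ counts singularities. Cristofaro-Gardiner, Hind, and McDuff \cite{chm} and Rooney \cite{r} added terms which measure the failure of the partition conditions. What then remains of the difference is Siefring's count of singularities hidden at infinity \cite{s11}. This vanishes for generic simple curves, by Manikandan \cite{m} and by work of Cristofaro-Gardiner, Hutchings, and Zhang reported in \cite{r}; see also \cite[\S3]{ht}. Yao \cite{y} proved a version of the inequality for Morse-Bott tori.

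This leaves two questions. The first is what the left side of \eqref{eqn:old} actually equals. The above results concern the Fredholm index, which is the dimension of the space of all nearby curves. But if $C$ has singularities hidden at infinity, then generic nearby curves are not embedded, and $\mc{M}_C$ is a smaller set. The second question is whether any such bound survives when the orbits are neither nondegenerate nor Morse-Bott. In that case the ends need not converge exponentially, and the asymptotic formulas used in the above proofs are unavailable. We address both questions.

\subsection{Flow lines}

Let $Y$ be a compact three-manifold with a stable Hamiltonian structure $(\lambda,\omega)$. Thus $\omega$ is a closed 2-form, $\lambda\wedge\omega>0$, and $d\lambda$ is a multiple of $\omega$ at each point. Let $E=\ker\lambda$, and let $R$ be the vector field with $\omega(R,\cdot)=0$ and $\lambda(R)=1$. A mapping torus has $\lambda=dt$, and a contact manifold has $\omega=d\lambda$. If $Y$ has boundary, all orbits and curves are to lie over its interior. A \emph{periodic orbit} is an embedded closed orbit of $R$. It is \emph{nondegenerate} if no iterate of its linearized return map has eigenvalue $1$.

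An almost complex structure $J$ on $\R\times Y$ is \emph{admissible} if it is $\R$-invariant, sends $\partial_s$ to $R$, and restricts to an $\omega$-compatible complex structure on $E$. Here $s$ is the $\R$ coordinate. ``Generic'' refers to a residual set of admissible $J$ in the $C^\infty$ topology.

By a \emph{curve} we mean a $J$-holomorphic map from a punctured compact Riemann surface, modulo reparametrization, with at least one puncture on each component. We require that near each puncture it is the graph, over a $q$-fold cover of a \emph{trivial cylinder} $\R\times\gamma$, of a function tending to zero with all derivatives as $s\to+\infty$ or $s\to-\infty$. This is an \emph{outgoing} or \emph{incoming} end at $\gamma$ of multiplicity $q$. A curve is \emph{simple} if no component is multiply covered and no two have the same image.

\begin{definition}
A \emph{flow line} is an embedded curve. Two distinct components of a flow line are \emph{parallel} if one is an $\R$-translate of the other.
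\end{definition}

The flow lines of \cite{h02} may also contain repeated trivial cylinders; we account for these in \S\ref{sec:cylinders}.

Let $\mc{M}$ be the set of all flow lines, with ends at any periodic orbits. A basic neighborhood of $C$ in $\mc{M}$ consists of the flow lines which are graphs of normal sections that are uniformly $C^k$-small for some $k$. Uniformity refers to an $\R$-invariant metric $g$ on $\R\times Y$. When we speak of the Hausdorff dimension of a subset of $\mc{M}$, we use the Hausdorff distance between closed subsets of $(\R\times Y,e^{-2s^2}g)$. A set of negative dimension is understood to be empty.

\subsection{The relative index and the defect}
\label{sec:defect}

Let $C$ be a curve whose outgoing ends have total multiplicity $m_i$ at $\alpha_i$, and whose incoming ends have total multiplicity $n_j$ at $\beta_j$. Choose a trivialization $\tau$ of $E$ over these orbits. Let $\mu^+_\tau(\gamma^k)$ and $\mu^-_\tau(\gamma^k)$ be the largest and smallest Conley-Zehnder indices of small nondegenerate perturbations of the linearized flow along $\gamma^k$. Define
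\begin{align*}
I(C)&=c_\tau(C)+Q_\tau(C)+\sum_i\sum_{k=1}^{m_i}\mu^+_\tau(\alpha_i^k)-\sum_j\sum_{k=1}^{n_j}\mu^-_\tau(\beta_j^k),\\
\ind(C)&=-\chi(C)+2c_\tau(C)+\sum_{\rm outgoing}\mu^+_\tau(\gamma^q)-\sum_{\rm incoming}\mu^-_\tau(\gamma^q).
\end{align*}
Here $c_\tau$ and $Q_\tau$ are the relative first Chern class of $E$ and the relative self-intersection number \cite[\S2]{h02}, and the last two sums run over the ends. For nondegenerate orbits $\mu^+=\mu^-$, and these are the usual indices.

Now suppose that $C$ is simple and has outgoing ends at $\gamma$ of multiplicities $q_1,\ldots,q_l$, with sum $m$. Divide $s$ and time by the period of $\gamma$. Choose coordinates $(t,z)\in\R/\Z\times\C$ near $\gamma=\{z=0\}$, such that along $\gamma$ the coordinate $t$ is time and the $z$-plane is identified unitarily with $E$, in the class $\tau$. For large $s$ the ends consist of \emph{strands} $z_i(s,t)$, $t\in\R$, indexed by a set $S$ with $m$ elements. They satisfy
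\[
z_i(s,t+1)=z_{\sigma(i)}(s,t)
\]
for a permutation $\sigma$ whose cycles are the ends. Let $M$ be a common multiple of the $q_e$. We will see that if $i\ne j$, then $z_i-z_j$ has no zeroes for large $s$. Let $r_{ij}\in\frac1M\Z$ be its \emph{rotation number}, that is, its winding number over $0\le t\le M$ divided by $M$.

For each $r\in\Q$, the asymptotic operator on the covers of $\gamma$ has two eigenvalues, counted with multiplicity, whose eigenfunctions have rotation number $r$; see \S\ref{sec:eigen}. Let $n(r)\in\{0,1,2\}$ be the number of these which are $\le 0$. For an elliptic orbit with monodromy angle $\theta$, we have $n(r)=2$ for $r<\theta$ and $n(r)=0$ for $r>\theta$. For a hyperbolic orbit the same holds with $\theta=\mu_\tau(\gamma)/2$, and $n(\theta)=1$.

Let $p_e$ be the largest integer with $n(p_e/q_e)>0$, and let $d_e=\gcd(p_e,q_e)$. Place the vectors $(q_e,p_e)$ end to end in order of decreasing slope, starting at the origin. This gives the graph of a concave function $\Lambda$ on $[0,m]$. Call the terminal points of these $l$ vectors the \emph{vertices}.

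\begin{definition}
We associate three integers to the outgoing ends at $\gamma$.
\begin{itemize}
\item
$\Delta$ is the sum of $n(y/x)$ over all lattice points $(x,y)$, other than vertices, with $1\le x\le m$ and $y\ge\Lambda(x)$.
\item
$\displaystyle h=\sum_{e,f=1}^l\max(p_eq_f,p_fq_e)-\sum_{e=1}^l(p_e+d_e-1)-\sum_{i\ne j}r_{ij}.$
\item
Let $S_r$ be the quotient of $S$ in which $i$ and $j$ are identified when $r_{ij}<r$. Let $c_r(S)$ and $c_r(S_r)$ count the cycles of $\sigma$ on these sets whose length $\ell$ satisfies $\ell r\in\Z$. Then
\[
\kappa=\sum_{r\in\Q}n(r)\bigl(c_r(S)-c_r(S_r)\bigr).
\]
\end{itemize}
For incoming ends we make the same definitions after replacing $(s,t)$ by $(-s,-t)$. Summing over all orbits, outgoing and incoming, gives $\Delta(C)$, $h(C)$, and $\kappa(C)$. The \emph{defect} of $C$ is
\[
D(C)=\Delta(C)+h(C)+\kappa(C).
\]
\end{definition}

These sums are finite. They do not depend on $\tau$, since changing $\tau$ adds the same integer to all rotation numbers. The term $\Delta$ depends only on the orbits and the multiplicities of the ends. For nondegenerate orbits, $\Delta=0$ is the partition condition of \cite{h02}, in the lattice path form of \cite{h09}.

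\subsection{The dimension formula}

\begin{theorem}[dimension formula]
\label{thm:main}
For any $(Y,\lambda,\omega)$ and generic $J$, the following hold.
\begin{description}
\item{(a)}
Let $C$ be a flow line without parallel components whose ends are at nondegenerate orbits. Then $\mc{M}$ is a manifold near $C$, and its dimension there is exactly
\[
I(C)-D(C).
\]
\item{(b)}
With no assumption on the orbits, the set of flow lines without parallel components satisfying $I-D\le k$ has Hausdorff dimension at most $k$, for every integer $k$.
\item{(c)}
The set of all flow lines satisfying $I-\Delta-h\le k$ has Hausdorff dimension at most $k$.
\end{description}
\end{theorem}

A connected flow line has no parallel components, so for such a flow line (a) describes the whole of $\mc{M}_C$. The proof of Theorem~\ref{thm:main} uses the following result, in which $J$ is arbitrary.

\begin{theorem}[index identity]
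\label{thm:identity}
Let $J$ be admissible and let $C$ be a simple curve, with ends at possibly degenerate orbits. Then $C$ has finitely many singular points, and
\[
I(C)=\ind(C)+2\delta(C)+\Delta(C)+h(C).
\]
The integers $\Delta(C)$, $h(C)$, and $\kappa(C)$ are nonnegative, and $h(C)=0$ if and only if $\kappa(C)=0$.
\end{theorem}

Thus \eqref{eqn:old} and the inequality $\ind\le I-2\delta$ hold for arbitrary orbits. In the situation of Theorem~\ref{thm:main}(a), equality holds in \eqref{eqn:old} if and only if $\Delta=h=0$, and the dimension is strictly less than the Fredholm index whenever $h>0$. In \S\ref{sec:example} we exhibit, for each $k\ge1$ and an open set of $J$, flow lines with $I=12k-2$ and $\ind=8k-2$ whose moduli space has dimension $4k+2$.

For nondegenerate orbits, the identity in Theorem~\ref{thm:identity} is essentially a restatement of results in \cite{h09,s11,chm,r}, with $h$ playing the role of Siefring's hidden singularities. What is new is its validity at degenerate orbits, the term $\kappa$, and Theorem~\ref{thm:main}.

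\subsection{Outline of the proofs}

In \S\ref{sec:asymptotics} we replace the asymptotic formulas by a similarity principle on the whole half-cylinder. This relates the winding of $z_i-z_j$ to its growth rate without requiring exponential convergence. Theorem~\ref{thm:identity} follows in \S\ref{sec:braids}.

In \S\ref{sec:index} we show that curves near a flow line stay embedded by keeping the decay rates of all the differences $z_i-z_j$. We therefore use a Sobolev space with one weight for each \emph{pair} of strands, and we compute the index on this space. (Weights prescribing the decay of individual ends are a known tool, see e.g.\ \cite{hwz3,hn,m}. For closed curves, an analogous problem is to prescribe cusps \cite{sh}.) In \S\ref{sec:transversality} we prove Theorem~\ref{thm:main}. For degenerate orbits, a Lipschitz estimate and a covering argument take the place of the implicit function theorem and Sard's theorem.

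\section{Asymptotics}
\label{sec:asymptotics}

\subsection{The equation for a graph}
\label{sec:graph}

Let $C$ be an embedded $J_*$-holomorphic curve with normal bundle $N$. Choose a local diffeomorphism from a disc bundle in $N$ to $\R\times Y$ extending the inclusion of $C$. Let $x$ be a $C^1$-small section of $N$, and let $J$ be close to $J_*$. Along the graph of $x$, the ambient tangent space is the sum of the tangent plane to the graph and the fiber, so it is identified with $TC\oplus N$. In this splitting let $j_1,j_2$ be the diagonal blocks of $J$, and let $\Theta$ be the block mapping $TC$ to $N$. The graph is $J$-holomorphic if and only if $\Theta=0$.

Since $J^2=-1$, we have $\Theta j_1+j_2\Theta=0$. Fix auxiliary complex structures on $TC$ and $N$ close to those induced by $J_*$. With respect to these, the complex linear part of $\Theta$ has norm at most $\frac12|\Theta|$. So the graph is $J$-holomorphic if and only if the antilinear part
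\[
F_J(x)=\Theta^{0,1}
\]
vanishes. This is a smooth function of the 1-jet of $x$. The linearization of $F_{J_*}$ at $0$ is the usual normal Cauchy-Riemann operator of $C$, composed with a bundle isomorphism.

For $C=\R\times\gamma$ we use the coordinates of \S\ref{sec:defect} associated to $J_*$, and the standard complex structures in $s+\ii t$ and $z$. Evaluating on $\partial_t$, we obtain an equation $G_J[z]=0$, where $G_J[z]$ is a smooth function of $(t,z,\partial_sz,\partial_tz)$. We have $G_J[0]=0$ for all admissible $J$. The linearization of $G_{J_*}$ at $0$ is $\partial_s-A$, where
\[
A=-J_0\partial_t-B(t)
\]
is the asymptotic operator. Here $J_0$ is multiplication by $\ii$, and $B(t)$ is symmetric.

The difference $v$ of two solutions of $G_J[z]=0$ therefore satisfies a linear equation
\begin{equation}
\label{eqn:linear}
(\partial_s-A)v=Kv,\qquad K=K_1\partial_s+K_2\partial_t+K_0,
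\end{equation}
where the coefficients of $K$ are smooth real matrix-valued functions. Let $|K|$ denote their $C^4$ norm. It is small when the two solutions are $C^5$-small and $J$ is close to $J_*$.

\subsection{Eigenvalues and winding numbers}
\label{sec:eigen}

Let $A_q$ denote $A$ acting on functions of period $q$. We use the following facts from \cite[\S3]{hwz2}. Eigenfunctions of $A_q$ have no zeroes, and their winding number is a nondecreasing function of the eigenvalue. The eigenfunctions with a given winding number span a space of dimension two. If $A_q$ is invertible, its Conley-Zehnder index is the sum of the winding numbers of the two eigenvalues adjacent to $0$.

It follows that the eigenfunctions with rotation number $r\in\Q$ span a plane $V_r$, which is the same for all $q$ with $qr\in\Z$. Let $\nu_1(r)\le\nu_2(r)$ be the eigenvalues on $V_r$. If $r<r'$, then $\nu_2(r)<\nu_1(r')$. In particular,
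\begin{equation}
\label{eqn:monotone}
r<r'\ \mbox{ and }\ n(r')>0\quad\Longrightarrow\quad n(r)=2.
\end{equation}
The number $\mu^+_\tau(\gamma^q)$ is the index of $A_q-\epsilon$ for small $\epsilon>0$. So if $p$ is the largest integer with $n(p/q)>0$, and $\tau$ is chosen so that $n(1)=2$, then
\begin{equation}
\label{eqn:CZ}
\mu^+_\tau(\gamma^q)=2p-1+n(p/q)=1+\sum_{y\ge1}n(y/q).
\end{equation}

Write $H^k_a$ for the space of $v$ with $e^{-as}v\in H^k=W^{k,2}$. By Fourier transform in $s$,
\begin{equation}
\label{eqn:model}
\partial_s-A:H^{k+1}_a(\R\times\R/M\Z)\longrightarrow H^k_a(\R\times\R/M\Z)
\end{equation}
is invertible when $a\notin\operatorname{Spec}(A_M)$. The inverses for two weights agree on their common domain if there is no eigenvalue between the weights.

\subsection{Differences of strands}

In the next two lemmas, $v$ is a smooth solution of \eqref{eqn:linear} on $[0,\infty)\times\R/M\Z$. We write $\|v(s)\|$ for the $L^2$ norm of $v(s,\cdot)$. We assume neither that $A_M$ is invertible nor that $K$ tends to zero.

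\begin{lemma}[winding and growth]
\label{lem:growth}
There are constants $\eta_0>0$ and $r_{\max}$, depending only on $A$ and $M$, with the following properties. Suppose that $|K|\le\eta_0$ and that $v$ is bounded and not identically zero.
\begin{description}
\item{(a)}
The zeroes of $v$ in $\{s>0\}$ are isolated and have positive index. There are none for large $s$, and there the rotation number $r(v)$ of $v(s,\cdot)$ is at most $r_{\max}$.
\item{(b)}
Given $r$ and $\epsilon>0$, there is $\eta>0$, independent of $v$, such that if $|K|\le\eta$ and $r(v)=r$, then for all sufficiently large $s$ the function $v(s,\cdot)/\|v(s)\|$ is within $\epsilon$ of $V_r$ in $C^0$, and
\[
\nu_1(r)-\epsilon\le\frac{d}{ds}\log\|v(s)\|\le\nu_2(r)+\epsilon.
\]
\end{description}
\end{lemma}

\begin{proof}
(a) Below, $c$ denotes constants depending only on $A$ and $M$. Rewrite \eqref{eqn:linear} as $\partial_sv+T\partial_tv+T_0v=0$, with $T$ close to $J_0$. Then $T=a+bJ_1$, where $a,b$ are real functions close to $0,1$, and $J_1^2=-1$. The matrix $\frac12(1-J_0J_1)$ is close to $1$ and intertwines $J_1$ with $J_0$. Hence $w=\frac12(1-J_0J_1)v$ satisfies
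\[
|\mc{L}w|\le c|w|,\qquad \mc{L}=\partial_s+(a+\ii b)\partial_t.
\]
Extend $\mc{L}$ to the whole cylinder, keeping it within $c\eta_0$ of $\mc{L}_0=\partial_s+\ii\partial_t$ in $C^4$.

Let $\|f\|_*$ be the supremum of the $L^4$ norms of $f$ on the annuli $[k,k+1]\times\R/M\Z$. The operator $\mc{L}_0$ has a right inverse $f\mapsto\varphi$ with $\|\nabla\varphi\|_*\le c\|f\|_*$. Indeed, we integrate the $t$-average of $f$ in $s$, and we convolve the remainder with a kernel which has a Cauchy singularity and decays exponentially. The estimate is then the Calder\'on-Zygmund inequality. By a Neumann series, $\mc{L}$ has such a right inverse too, if $\eta_0$ is small.

We use this twice. First solve $\mc{L}\vartheta=-\mc{L}(s+\ii t)$. Interior elliptic estimates give $|\nabla\vartheta|\le c\eta_0$. So $\zeta=s+\ii t+\vartheta$ is a bi-Lipschitz diffeomorphism onto $\C/\ii M\Z$, and functions annihilated by $\mc{L}$ are holomorphic in $\zeta$. Second, solve $\mc{L}\varphi=f$, where $f=\mc{L}w/w$ at points with $s>0$ and $w\ne0$, and $f=0$ elsewhere. By the Sobolev inequality, $\varphi$ is continuous and has oscillation at most $c$ on each unit annulus.

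Now $e^{-\varphi}w$ is a holomorphic function of $\zeta$ on $\{s>0\}$. This proves the first assertion. It grows at most exponentially, so it is meromorphic in $e^{-2\pi\zeta/M}$ at $0$. Thus
\begin{equation}
\label{eqn:similarity}
w=e^{\varphi+2\pi r\zeta}(w_0+o(1))\qquad(s\to\infty)
\end{equation}
with $w_0\ne0$ and $r\in\frac1M\Z$. So there are no zeroes for large $s$, and $r(v)=r$. Since $w$ is bounded and $|\varphi|\le cs+O(1)$, we obtain an upper bound on $r$.

(b) By \eqref{eqn:similarity}, there is a constant $c'$ depending only on $A$, $M$, and $r$ such that
\begin{equation}
\label{eqn:harnack}
|v(s',t')|\le c'e^{c'|s-s'|}|v(s,t)|
\end{equation}
whenever $s$ and $s'$ are sufficiently large, depending on $v$. Suppose (b) fails for solutions $v_k$ whose operators $K$ have $|K|\to0$. Choose points $s_k$ where it fails, so far out that \eqref{eqn:harnack} holds for $s,s'\ge s_k-k$. By elliptic estimates, a subsequence of $v_k(s+s_k,t)/\|v_k(s_k)\|$ converges in $C^1_{\rm loc}$ to a nonzero solution $v_\infty$ of $(\partial_s-A)v_\infty=0$ on the whole cylinder.

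The limit satisfies \eqref{eqn:harnack}. So it has no zeroes, it has rotation number $r$, and its eigenfunction expansion involves only the finitely many eigenvalues in $[-c',c']$. The largest and smallest eigenvalues which occur dominate as $s\to\pm\infty$, so both have rotation number $r$. Hence $v_\infty(s,\cdot)\in V_r$, and the logarithmic derivative of $\|v_\infty(s)\|$ lies in $[\nu_1(r),\nu_2(r)]$. This contradicts the choice of $s_k$.
\end{proof}

The passage to a limit of normalized translates is modelled on the asymptotic analysis in \cite{hwz1}.

\begin{lemma}[uniform decay]
\label{lem:decay}
Suppose $[a',a]$ contains no eigenvalue of $A_M$. There are $\eta,c>0$ such that if $|K|\le\eta$ and $v\in H^0_a$, then
\[
|\nabla^kv(s,t)|\le ce^{a's}\sup_{\{s\le2\}}|v|\qquad(s\ge1,\ 0\le k\le3).
\]
\end{lemma}

\begin{proof}
Extend $K$ to the whole cylinder, keeping it small. Let $\rho(s)$ be a cutoff function equal to $0$ for $s\le\frac12$ and to $1$ for $s\ge1$. By interior estimates, $\rho v\in H^5_a$, and $f=(\partial_s-A-K)(\rho v)$ is supported in $\{\frac12\le s\le1\}$ with $H^4$ norm at most $c\sup_{\{s\le2\}}|v|$. For small $\eta$, the operator $\partial_s-A-K$ is inverted by a Neumann series with either weight $a$ or $a'$. Applied to $f$, the two series agree term by term. This bounds $\rho v$ in $H^5_{a'}$, and $H^5\subset C^3$.
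\end{proof}

\section{Braids at the ends}
\label{sec:braids}

We now prove Theorem~\ref{thm:identity}. Let $C$ be simple, and use the notation of \S\ref{sec:defect}. Each difference $z_i-z_j$ with $i\neq j$ is a nonzero solution of \eqref{eqn:linear}, with coefficients of $K$ tending to zero with all derivatives as $s\to\infty$. By Lemma~\ref{lem:growth}(a) it has no zeroes for large $s$. The same holds at the incoming ends. Since the singular points of a simple curve are isolated \cite[App.\ E]{ms}, there are finitely many.

\subsection{Bounds on rotation numbers}

\begin{lemma}[rotation bounds]
\label{lem:rotation}
\mbox{}
\begin{description}
\item{(a)} $n(r_{ij})>0$, and $r_{ik}\le\max(r_{ij},r_{jk})$ for distinct $i,j,k$.
\item{(b)} If $i$ and $j$ belong to different ends $e$ and $f$, then $r_{ij}\le\max(p_e/q_e,p_f/q_f)$.
\item{(c)} If $i\ne j=\sigma^k(i)$ belong to the end $e$, then $r_{ij}\le p_e/q_e$. If also $kp_e/q_e\in\Z$, then $r_{ij}\le(p_e-1)/q_e$.
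\end{description}
\end{lemma}

\begin{proof}
Consider nonzero differences $v$ of two of the functions $z_i$ and $0$. By starting at large $s$, we can apply Lemma~\ref{lem:growth}(b) to $v$ with every $\epsilon>0$. As $v$ is bounded, $\nu_1(r(v))\le0$, that is, $n(r(v))>0$. The intervals $[\nu_1(r),\nu_2(r)]$ are disjoint and increase with $r$. Comparing growth rates therefore gives $r(v+v')\le\max(r(v),r(v'))$ whenever $v$, $v'$, and $v+v'$ are such differences. This proves (a).

If $v$ has period $q_e$, then $q_er(v)\in\Z$, so $r(v)\le p_e/q_e$. This gives (b) and the first part of (c). For the second part, let $v=z_i-z_j$. Then $\sum_{a=1}^{q_e}v(s,t+ak)=0$. By Lemma~\ref{lem:growth}(b), some nonzero element of $V_{r(v)}$ satisfies the same relation. But if $kp_e/q_e\in\Z$, then all elements of $V_{p_e/q_e}$ have period $k$. Hence $r(v)\ne p_e/q_e$.
\end{proof}

\begin{lemma}
\label{lem:positive}
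We have $h\ge0$ and $\kappa\ge0$, and $h=0$ if and only if $\kappa=0$.
\end{lemma}

\begin{proof}
Sum the bounds of Lemma~\ref{lem:rotation} over ordered pairs of strands. Ends $e\ne f$ contribute $\max(p_eq_f,p_fq_e)$, and pairs within $e$ contribute $p_e(q_e-1)-(d_e-1)$. So $h\ge0$, with equality exactly when all the bounds are attained.

Call a cycle of length $\ell$ \emph{$r$-integral} if $\ell r\in\Z$. Every cycle of $S$ lying over an $r$-integral cycle of $S_r$ is $r$-integral. Thus $\kappa\ge0$, with equality if and only if:
\begin{description}
\item{(*)} When $n(r)>0$, each $r$-integral end maps to an $r$-integral cycle of $S_r$, and is the only end over that cycle.
\end{description}

Suppose $h=0$, and let $e$ be $r$-integral with $n(r)>0$. Then $r\le p_e/q_e$, so no strand of $e$ is identified in $S_r$ with a strand of another end. The image of $e$ has length $q_e$ if $r<p_e/q_e$, and length $q_e/d_e$ if $r=p_e/q_e$. So (*) holds.

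Conversely, assume (*). Taking $r=p_e/q_e$ for each $e$ shows that the bounds in Lemma~\ref{lem:rotation}(b) are attained. For $j=\sigma^k(i)$ it shows that $r_{ij}<p_e/q_e$ implies $kp_e/q_e\in\Z$. If $r_{ij}<(p_e-1)/q_e$, then likewise $k(p_e-1)/q_e\in\Z$, so $q_e$ divides $k$, contrary to $i\ne j$. Hence $h=0$.
\end{proof}

\subsection{A lattice point count}

The writhe of the braid at $\gamma$ is $w_\tau=\sum_{i\ne j}r_{ij}$. Indeed, its crossings correspond, with signs, to the ordered pairs $(i,j)$ and times $t\in[0,1)$ at which $z_i-z_j$ points in a fixed generic direction.

\begin{lemma}[writhe identity]
\label{lem:writhe}
\[
\sum_{k=1}^m\mu^+_\tau(\gamma^k)-\sum_{e=1}^l\mu^+_\tau(\gamma^{q_e})-w_\tau=\Delta+h.
\]
\end{lemma}

\begin{proof}
We count lattice points, as in \cite{h09}. Both sides are independent of $\tau$, so assume $n(1)=2$. Let $P=\sum_ep_e$, and let $\mc{A}=\frac12\sum_{e,f}\max(p_eq_f,p_fq_e)$ be the area under $\Lambda$. Then $\sum_{x=1}^m\Lambda(x)=\mc{A}+P/2$. Along the edge $e$, omitting its initial point, the fractional parts of $\Lambda(x)$ sum to $(q_e-d_e)/2$, and $d_e$ of them vanish. So the number of lattice points with $1\le x\le m$ and $0<y<\Lambda(x)$ is
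\[
\mc{A}+\frac12\Bigl(P-m-\sum_ed_e\Bigr).
\]
At each of these, $y/x$ is less than the initial slope of $\Lambda$, so $n(y/x)=2$ by \eqref{eqn:monotone}. At the vertex ending the edge $e$ we have $n(y/x)=n(p_e/q_e)$, because $y/x$ and $p_e/q_e$ are either both equal to the initial slope or both smaller. So by \eqref{eqn:CZ},
\begin{align*}
\sum_{k=1}^m\mu^+_\tau(\gamma^k)&=2\mc{A}+P-\sum_ed_e+\sum_en(p_e/q_e)+\Delta,\\
\sum_e\mu^+_\tau(\gamma^{q_e})&=2P-l+\sum_en(p_e/q_e).
\end{align*}
Subtracting, and using the definition of $h$, gives the lemma.
\end{proof}

The reflection $(s,t)\mapsto(-s,-t)$ changes the sign of the writhe and exchanges $\mu^+$ with $-\mu^-$. This gives the corresponding identity at incoming ends. Let $w_\tau(C)$ be the sum of the outgoing writhes minus the sum of the incoming ones. The relative adjunction formula \cite[\S3]{h02}, \cite[\S4]{h09} states that
\[
c_\tau(C)=\chi(C)+Q_\tau(C)+w_\tau(C)-2\delta(C).
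\]
Its proof uses only that the ends are smoothly asymptotic to trivial cylinders and that $C$ is embedded for large $|s|$, so it applies here. Substituting it into $I(C)-\ind(C)$ and using Lemma~\ref{lem:writhe} gives $2\delta+\Delta+h$. Together with Lemma~\ref{lem:positive}, this proves Theorem~\ref{thm:identity}.

\subsection{Repeated trivial cylinders}
\label{sec:cylinders}

Repeating a trivial cylinder in a flow line does not change the moduli space. We check that it does not decrease $I$, as in \cite[Prop.\ 7.1]{h02}, so that \eqref{eqn:old} also holds with repeated trivial cylinders over arbitrary orbits.

Suppose the nontrivial components have total outgoing and incoming multiplicities $m^\pm$ at $\gamma$, and total winding numbers $W^\pm$ around $\gamma$. They are disjoint from $\R\times\gamma$. So by \cite[Lem.\ 8.5]{h02}, adding the $k^{th}$ copy of $\R\times\gamma$ changes $I$ by
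\[
\bigl(\mu^+_\tau(\gamma^{m^++k})-2W^+\bigr)-\bigl(\mu^-_\tau(\gamma^{m^-+k})-2W^-\bigr).
\]
We claim that the first term is at least $\mu^+_\tau(\gamma^k)$. Assume $m=m^+>0$ and $n(1)=2$, and let $P$ be the sum of the $p_e$ over the nontrivial ends. By the proof of Lemma~\ref{lem:rotation}, $W^+\le P$. Since $n(P/m)>0$, we have $n(y/(m+k))=2$ for $y\le P$. For $y\ge1$, the fraction $(P+y)/(m+k)$ is either at most $y/k$ or less than $P/m$, so $n((P+y)/(m+k))\ge n(y/k)$. The claim now follows from \eqref{eqn:CZ}. By reflection, the second term is at most $\mu^-_\tau(\gamma^k)\le\mu^+_\tau(\gamma^k)$.

\section{Index theory}
\label{sec:index}

Fix an admissible $J_*$ and a $J_*$-holomorphic flow line $C$. We write formulas for the outgoing ends at one orbit. All conditions are to be imposed at every orbit, and after reflection at the incoming ends.

\subsection{Nearby embedded curves}

Let $\nu_{ij}$ be the largest nonpositive eigenvalue of $A$ on $V_{r_{ij}}$; it exists by Lemma~\ref{lem:rotation}(a). Call the pair $(i,j)$ \emph{constrained} if $\nu_{ij}<0$. At a nondegenerate orbit every pair is constrained. Choose $\epsilon>0$ so that $0$ and each $\nu_{ij}$ have distance more than $5\epsilon$ from every other element of $\{0\}\cup\operatorname{Spec}(A_M)$.

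Next choose a large $s_0$, so that the strands are disjoint and $C^5$-small for $s\ge s_0-1$. Make the choices in \S\ref{sec:graph} so that for $s\ge s_0$ a section $x$ of $N$ is a tuple of functions $x_i$ with $x_i(s,t+1)=x_{\sigma(i)}(s,t)$, its graph has strands $z_i+x_i$, and the auxiliary complex structures are standard. Then
\[
F_J(x)_i=G_J[z_i+x_i]\qquad(s\ge s_0).
\]
Put $v_{ij}(x)=(z_i+x_i)-(z_j+x_j)$.

Finally choose a small $\eta>0$ and a small neighborhood $\mc{U}$ of $J_*$; we will shrink these several times. If $\|x\|_{C^5}\le\eta$, then $v_{ij}(x)$ is nonzero on $\{s=s_0\}$, with rotation number $r_{ij}$ there. Also, the graph of $x$ is embedded if and only if no $v_{ij}(x)$ has a zero in $\{s\ge s_0\}$.

\begin{lemma}[embeddedness and decay]
\label{lem:embedded}
The above choices can be made so that the following holds, for some constant $c_0$. Let $J\in\mc{U}$, $\|x\|_{C^5}\le\eta$, and $F_J(x)=0$. For a constrained pair, $v_{ij}(x)$ has no zeroes if and only if it lies in $H^0_{\nu_{ij}+3\epsilon}$. In this case
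\begin{equation}
\label{eqn:pairDecay}
|\nabla^kv_{ij}(x)|\le c_0e^{(\nu_{ij}+\epsilon)s}\qquad(0\le k\le3).
\end{equation}
At a nondegenerate orbit we also have $|\nabla^k(z_i+x_i)|\le c_0e^{-\epsilon s}$ for $k\le3$.
\end{lemma}

\begin{proof}
The function $v=v_{ij}(x)$ is a bounded solution of \eqref{eqn:linear} on $\{s\ge s_0\}$, and our choices make $|K|$ as small as we wish. We make it small enough for the uses of Lemma~\ref{lem:decay} below, and for Lemma~\ref{lem:growth}(b) with each of the finitely many $r\in\frac1M\Z\cap[r_{ij},r_{\max}]$.

If $v$ has a zero, then $r(v)>r_{ij}$, since zeroes have positive index. Then $\nu_1(r(v))>\nu_{ij}+5\epsilon$. By Lemma~\ref{lem:growth}(b), $v\notin H^0_{\nu_{ij}+3\epsilon}$.

If $v$ has no zero, then $r(v)=r_{ij}$. When $n(r_{ij})=2$, Lemma~\ref{lem:growth}(b) gives $v\in H^0_a$ for $a=\nu_{ij}+2\epsilon$. When $n(r_{ij})=1$, the next eigenvalue after $\nu_{ij}$ is positive, and boundedness gives $v\in H^0_a$ for $a=\epsilon$. In both cases $[\nu_{ij}+\epsilon,a]$ contains no eigenvalue, so Lemma~\ref{lem:decay} yields \eqref{eqn:pairDecay}.

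For the last assertion, apply Lemma~\ref{lem:decay} to $z_i+x_i$ and the interval $[-\epsilon,\epsilon]$.
\end{proof}

From now on $s_0$ and $c_0$ are fixed. Let $\mc{B}$ be the set of smooth sections $x$ with $\|x\|_{C^5}\le\eta$ which satisfy \eqref{eqn:pairDecay} for all constrained pairs. It is convex and contains $0$.

\subsection{Weights for pairs of strands}

Let $a_0=\epsilon$. If the ends of $C$ are at nondegenerate orbits, we may instead take $a_0=0$. Let $\mc{X}^0$ be the space of $H^3_{\rm loc}$ sections of $N$ which lie in $H^3_{a_0}$ on the ends. Set $a_{ij}=\nu_{ij}+3\epsilon<0$ for constrained pairs, and $a_{ij}=a_0$ for the others. Define
\[
\mc{X}=\{x\in\mc{X}^0\mid x_i-x_j\in H^3_{a_{ij}}\mbox{ for all }i\ne j\},
\]
with the sum of the evident norms. Define $\mc{Y}\subset\mc{Y}^0$ in the same way, using $H^2$ sections of the bundle in which $F_J$ takes values.

These spaces split on the ends. Let $b_1<\cdots<b_u=a_0$ be the distinct numbers among $a_0$ and the $a_{ij}$. Let $W_k\subset\R^S$ consist of the vectors whose $i^{th}$ and $j^{th}$ entries agree whenever $a_{ij}<b_k$. Set $W_{u+1}=0$, and let $U_k$ be the orthogonal complement of $W_{k+1}$ in $W_k$. Then $\R^S=\bigoplus_kU_k$ is a $\sigma$-invariant splitting. Write $x^{(k)}$ for the component of a tuple $x$ in $U_k\otimes\C$. The difference $x_i-x_j$ involves only the $x^{(k)}$ with $b_k\le a_{ij}$. Conversely, for $k<u$, the component $x^{(k)}$ is a linear combination of differences with $a_{ij}\le b_k$. So on the ends,
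\begin{equation}
\label{eqn:split}
\|x\|_{\mc{X}}\quad\mbox{is equivalent to}\quad\sum_k\|x^{(k)}\|_{H^3_{b_k}},
\end{equation}
and likewise for $\mc{Y}$. No $b_k$ is an eigenvalue of $A_M$. Compactly supported smooth sections are dense in both spaces.

Let $K$ be a first order operator on $C$, and write $K^i$ for its restriction to the $i^{th}$ strand. From the identity
\[
(Kx)_i-(Kx)_j=K^i(x_i-x_j)+(K^i-K^j)x_j
\]
and the inequality $a_0\le\epsilon$, we obtain
\begin{equation}
\label{eqn:norm}
\|K\|_{\mc{X}\to\mc{Y}}\le c\Bigl(\|K\|_{C^2}+\max_{\rm constrained}\bigl\|e^{-(\nu_{ij}+2\epsilon)s}(K^i-K^j)\bigr\|_{C^2}\Bigr),
\end{equation}
where the norms on the right are those of the coefficients.

Let $L_{J,x}$ be the linearization of $F_J$ at $x$, and let $L=L_{J_*,0}$.

\begin{lemma}
\label{lem:continuity}
For $(J,x)\in\mc{U}\times\mc{B}$, the operator $L_{J,x}:\mc{X}\to\mc{Y}$ is bounded. It depends continuously in norm on $(J,x)$ when $\mc{B}$ has the uniform $C^3$ topology.
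\end{lemma}

\begin{proof}
The coefficients depend continuously on $(J,x)$ in $C^2$. On every strand they are given by the same smooth function of $t$ and the 1-jet of $z_i+x_i$. So by \eqref{eqn:pairDecay}, their differences are $O(e^{(\nu_{ij}+\epsilon)s})$ in $C^2$, uniformly in $(J,x)$. The weighted differences in \eqref{eqn:norm} are thus uniformly $O(e^{-\epsilon s})$. They vary continuously on compact sets, hence in the uniform $C^2$ norm.
\end{proof}

\subsection{The index computation}

\begin{proposition}[index]
\label{prop:index}
The operator $L:\mc{X}\to\mc{Y}$ is Fredholm, with index $\ind(C)-\kappa(C)=I(C)-D(C)$.
\end{proposition}

\begin{proof}
\underline{Step 1}: Consider first $L:\mc{X}^0\to\mc{Y}^0$. After conjugating by the weight, this is a Cauchy-Riemann operator with invertible asymptotic operators $A-a_0$. Such an operator is Fredholm, and its index is $\chi(C)+2c_1(N,\tau)$ plus the signed sum of the Conley-Zehnder indices of its ends \cite{sch}, \cite[Thm.\ 5.1]{h02}. These indices are $\mu^+$ at outgoing ends and $\mu^-$ at incoming ends. Since $c_1(N,\tau)=c_\tau(C)-\chi(C)$, the index is $\ind(C)$.

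\underline{Step 2}: Let $\rho$ be the cutoff function from Lemma~\ref{lem:decay}, and put
\[
L'=L-\rho(s-s_1)\bigl(L-(\partial_s-A)\bigr).
\]
By \eqref{eqn:norm}, $L'\to L$ in norm as $s_1\to\infty$, on both $\mc{X}$ and $\mc{X}^0$. By \eqref{eqn:model} and \eqref{eqn:split}, it follows that $\|x\|_{\mc{X}}\le c\|Lx\|_{\mc{Y}}$ when $x$ is supported far out in the ends. Combining this with interior elliptic estimates gives $\|x\|_{\mc{X}}\le c(\|Lx\|_{\mc{Y}}+\|x\|_{H^2(C_0)})$ for all $x\in\mc{X}$, where $C_0\subset C$ is compact. So $L:\mc{X}\to\mc{Y}$ is semi-Fredholm. By stability of the index, we may replace $L$ by $L'$ with $s_1$ large.

\underline{Step 3}: Let $V\subset\mc{X}^0$ be spanned by the sections $\rho(s-s_1)e^{\nu s}\xi(t)$, where $\xi$ is an equivariant $\nu$-eigenfunction of $A$ with values in $U_k\otimes\C$, and $b_k<\nu\le0$. We claim that
\[
\{x\in\mc{X}^0\mid L'x\in\mc{Y}\}=\mc{X}\oplus V,\qquad\mc{Y}^0=\mc{Y}+L'\mc{X}^0.
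\]
For the second equality, use \eqref{eqn:model} with weight $a_0$ to solve the equation far out in the ends. For the first, use \eqref{eqn:model} with the weights $b_k$ to subtract an element of $\mc{X}$ from $x$, so that $(\partial_s-A)x=0$ for large $s$. The eigenfunction expansion of $x^{(k)}$ then involves only eigenvalues $\nu\le0$. The terms with $\nu<b_k$ together lie in $H^3_{b_k}$, and the others are accounted for by $V$.

Thus $L':\mc{X}\oplus V\to\mc{Y}$ has the same kernel and cokernel as $L':\mc{X}^0\to\mc{Y}^0$. So the index on $\mc{X}$ is $\ind(C)-\dim V$.

\underline{Step 4}: Let $\nu\le0$ be an eigenvalue of $A_M$, with multiplicity $d$ and rotation number $r$. It is an eigenvalue of $A_\ell$ exactly when $\ell r\in\Z$, and then with the same multiplicity. So the equivariant tuples $(\xi_i)$ of $\nu$-eigenfunctions form a space of dimension $d\,c_r(S)$. The section $e^{\nu s}\xi$ satisfies the decay conditions of $\mc{X}$ if and only if $\xi_i=\xi_j$ whenever $a_{ij}<\nu$. By the choice of $\epsilon$, the inequality $a_{ij}<\nu$ is equivalent to $r_{ij}<r$. So these tuples form a subspace of dimension $d\,c_r(S_r)$. Summing the codimensions over $\nu$ and over all orbits gives $\dim V=\kappa(C)$.

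Finally, $\ind(C)-\kappa(C)=I(C)-D(C)$ by Theorem~\ref{thm:identity}.
\end{proof}

\section{Transversality}
\label{sec:transversality}

By a fiberwise Cayley transform, we regard the set of admissible $J$ as a convex open subset of a Fr\'echet space of sections over $Y$. We take $\mc{U}$ to be convex.

\subsection{Perturbing the almost complex structure}

Let $\Phi_{J,x}$ be the derivative of $F_J(x)$ with respect to $J$, and let $\Phi=\Phi_{J_*,0}$.

\begin{lemma}[surjectivity]
\label{lem:surjective}
Suppose $C$ has no parallel components. Then there is a finite dimensional space $\mc{P}$ of variations of $J$, supported away from the orbits at the ends of $C$, such that $L+\Phi:\mc{X}\oplus\mc{P}\to\mc{Y}$ is surjective.
\end{lemma}

\begin{proof}
\underline{Step 1}: Let $\pi:C\to Y$ be the projection, and let $C_1$ be a nontrivial component. We first find a point of $C_1$ where $\pi$ is injective. This is a version of \cite[Thm.\ 1.13]{hwz3} without nondegeneracy.

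On a nontrivial component, the normal part of $\partial_s$ is a nonzero solution of the linearized equation, so its zeroes are isolated. Away from them, $\pi$ is an immersion transverse to $R$. Intersections with a trivial cylinder are isolated too. So we can choose a closed disc $U$ in an end of $C_1$, transverse to $E$ and to $\operatorname{span}(\partial_s,R)$, which $\pi$ embeds away from the asymptotic orbits.

Suppose every point of $U$ has the same projection as a point outside $U$. Apart from countably many points, the complement of $U$ in the nontrivial components is a countable union of closed discs embedded by $\pi$. By the Baire category theorem, there is a diffeomorphism from an open subset of $U$ to an open subset of one of these discs which commutes with $\pi$. It is holomorphic, because the complex structure $j$ of $C$ is pulled back from $E$ by projection along $\operatorname{span}(\partial_s,R)$. As $ds=(\pi^*\lambda)\circ j$ on $C$, it changes $s$ by a constant. This constant is nonzero since $C$ is embedded.

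By unique continuation, a nonzero translate of $C_1$ is a component of $C$, and by hypothesis this component is $C_1$. Iterating the translation shows that $\pi(C_1)$ lies in the asymptotic orbits. This is a contradiction.

\underline{Step 2}: The map $\pi$ is proper over the complement of the asymptotic orbits. So by Step 1 there is an open set in that complement whose inverse image is a nonempty open set $U'\subset U$. Up to a bundle isomorphism, $\Phi$ sends an antilinear endomorphism $\psi$ of $E$ to the composition $TC\to E\stackrel{\psi}{\to}E\to N$, as in \cite[Lem.\ 9.12]{h02}. The outer maps are isomorphisms on $U'$. Hence every smooth section compactly supported in $U'$ equals $\Phi\psi$ for some $\psi$ supported away from the orbits.

\underline{Step 3}: Let $\ell\in\mc{Y}^*$ annihilate the image of $L$ and all such $\Phi\psi$. As a distribution on $C$, it solves the adjoint Cauchy-Riemann equation and vanishes on an open subset of each nontrivial component. By unique continuation it vanishes on these components. By density, $\ell$ annihilates every element of $\mc{Y}$ which is zero on the trivial cylinders in $C$.

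On a trivial cylinder, $\partial_s-A$ is surjective between the spaces with weight $a_0$ at both ends. This is seen by splitting off $\ker A_1$, which is nonzero only if $a_0>0$, and integrating in $s$ on that summand. A section over the trivial cylinders extends to an element of $\mc{X}$, by copying it to all strands at the same orbit and cutting off. So any element of $\mc{Y}$ can be made to vanish on the trivial cylinders by subtracting an element of $L\mc{X}$. Hence $\ell=0$. Since $L$ is Fredholm, finitely many $\psi$ suffice.
\end{proof}

\subsection{Charts}
\label{sec:charts}

Assume that $C$ has no parallel components, and put $k=I(C)-D(C)$. Define
\[
\mc{Z}=\{(J,x)\mid J\in\mc{U},\ \|x\|_{C^5}\le\eta,\ F_J(x)=0,\mbox{ the graph of $x$ is embedded}\},
\]
and let $\mc{Z}_J$ be its fiber over $J$. We call $\mc{Z}$ a \emph{chart of index $k$} centered at $(J_*,C)$. We do not require the ends of these graphs to converge. By Lemma~\ref{lem:embedded}, $\mc{Z}\subset\mc{U}\times\mc{B}$, and the sections $x$ which occur form a bounded subset of $\mc{X}$.

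\begin{lemma}[properness]
\label{lem:proper}
If $(J_n,x_n)\in\mc{Z}$ and $J_n\to J\in\mc{U}$, then a subsequence of $x_n$ converges in $\mc{X}$ to an element of $\mc{Z}_J$. If the orbits are nondegenerate, it also converges uniformly in $C^3$.
\end{lemma}

\begin{proof}
By elliptic regularity, a subsequence converges in $C^\infty_{\rm loc}$ to a solution $x$ with $\|x\|_{C^5}\le\eta$. A zero of $v_{ij}(x)$ would be isolated with positive index, and so would give zeroes of $v_{ij}(x_n)$. Thus $x\in\mc{Z}_J$. The bound $\|x_n\|_{C^5}\le\eta$ and the bounds of Lemma~\ref{lem:embedded} have exponents strictly smaller than the weights defining $\mc{X}$. This gives the asserted convergence.
\end{proof}

For small $\eta$, the sections $\Phi_{J,x}\psi$ with $\psi\in\mc{P}$ are supported in a fixed compact set. So by Lemma~\ref{lem:continuity}, after shrinking $\eta$ and $\mc{U}$, the operators
\begin{equation}
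\label{eqn:family}
L_{J,x}+\Phi_{J,x}:\mc{X}\oplus\mc{P}\longrightarrow\mc{Y},\qquad(J,x)\in\mc{U}\times\mc{B},
\end{equation}
are as close in norm to $L+\Phi$ as we wish. In particular we may assume that they are surjective, and that $L_{J,x}$ has index $k$.

Countably many charts will suffice. To see this, parametrize each flow line by one of countably many model surfaces with cylindrical ends, preserving the $s$ coordinate on the ends, so that the loops at constant $s$ converge smoothly. Maps of this kind form a separable metrizable space in the uniform $C^\infty$ topology. A chart contains all pairs $(J,C')$, with $C'$ a flow line for $J$, that are sufficiently close to its center. By the Lindel\"of property, any set of pairs $(J,C)$ without parallel components is covered by countably many charts centered at members of that set.

If a property is residual in $\mc{U}$, then it holds for generic $J$ whenever $J\in\mc{U}$. So we can work with one chart, or finitely many, at a time.

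\subsection{Nondegenerate orbits}
\label{sec:nondegenerate}

We now prove Theorem~\ref{thm:main}(a). For each $k$, cover the pairs $(J,C)$ as in (a) with $I-D=k$ by countably many charts of index $k$, using $a_0=0$. Fix one of these.

We claim that $(\psi,x)\mapsto F_{J+\psi}(x)$ is a smooth map to $\mc{Y}$, on the open subset of $\mc{P}\times\mc{X}$ where $J+\psi\in\mc{U}$ and $\|x\|_{C^1}<2\eta$. As a map to $\mc{Y}^0$ it is smooth because $H^2$ is a Banach algebra, $z_i\in H^3$, and $G_J[0]=0$. For the differences, write
\[
F_J(x)_i-F_J(x)_j=(\partial_s-A-K)v_{ij}(x)
\]
as in \eqref{eqn:linear}. The coefficients of $K$ are smooth functions of $t$ and of the 1-jets of $z_i+x_i$ and $z_j+x_j$. After subtracting their values at the zero jets, they depend smoothly on $(\psi,x)$ in $H^2$. Multiplication $H^2\times H^2_{a_{ij}}\to H^2_{a_{ij}}$ is bounded, and $v_{ij}:\mc{X}\to H^3_{a_{ij}}$ is continuous and affine. This proves the claim.

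Call $J\in\mc{U}$ \emph{regular} if $L_{J,x}$ is surjective for all $x\in\mc{Z}_J$. We show that this is an open and dense condition, following an argument of Taubes, cf.\ \cite[\S3.2]{ms}. It is open by Lemmas~\ref{lem:continuity} and \ref{lem:proper}. For density, fix $J$. The zeroes of the above smooth map at which its derivative is surjective form a finite dimensional manifold. By surjectivity of \eqref{eqn:family}, this manifold contains the part of $\mc{Z}$ over $J+\mc{P}$. By Sard's theorem, almost every $\psi$ is a regular value of its projection to $\mc{P}$, and then $J+\psi$ is regular.

Let $J$ be regular and let $x\in\mc{Z}_J$ with $\|x\|_{C^5}<\eta$. Near $x$, the set $F_J^{-1}(0)\subset\mc{X}$ is a manifold of dimension $k$. By elliptic regularity, its points are smooth, tend to zero with all derivatives, and are uniformly close to $x$ with any given number of derivatives. All pairs of strands are constrained, so Lemma~\ref{lem:embedded} shows that their graphs are flow lines. Conversely, flow lines near the graph of $x$ are graphs of elements of $\mc{Z}_J$, and these are close to $x$ in $\mc{X}$ by Lemma~\ref{lem:proper}. So this manifold is identified with a neighborhood in $\mc{M}$. This proves (a).

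\subsection{Arbitrary orbits}

We now prove parts (b) and (c), using $a_0=\epsilon$. Elements of $\mc{X}$ may now be unbounded, so $F_J$ is not defined on an open subset of $\mc{X}$. Nonetheless we can compare two solutions.

\begin{lemma}[Lipschitz parametrization]
\label{lem:lipschitz}
For $\eta$ and $\mc{U}$ small and any $J\in\mc{U}$, the part of $\mc{Z}$ over $J+\mc{P}$, regarded as a subset of $\mc{X}\oplus\mc{P}$, is a Lipschitz image of a bounded subset of $\R^{k+\dim\mc{P}}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a bounded projection onto $\ker(L+\Phi)$, which has dimension $k+\dim\mc{P}$. There is a constant $c$ such that
\[
\|\xi\|\le c\bigl(\|(L+\Phi)\xi\|+\|\Pi\xi\|\bigr)\qquad(\xi\in\mc{X}\oplus\mc{P}).
\]
Arrange that the operators \eqref{eqn:family} are within $1/(2c)$ of $L+\Phi$. Let $\xi$ be the difference of two points of $\mc{Z}$ over $J+\mc{P}$. The segment joining them lies in $\mc{U}\times\mc{B}$, and $F$ vanishes at both endpoints. So the average of the operators \eqref{eqn:family} along the segment annihilates $\xi$. Hence $\|(L+\Phi)\xi\|\le\|\xi\|/(2c)$, and $\|\xi\|\le2c\|\Pi\xi\|$. Thus $\Pi$ is injective on our bounded set, with Lipschitz inverse.
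\end{proof}

Let $\mc{N}(J,l)$ be the least number of open balls of radius $2^{-l}$ in $\mc{X}$ needed to cover $\mc{Z}_J$. By Lemma~\ref{lem:proper}, it is finite and upper semicontinuous in $J$. By Lemma~\ref{lem:lipschitz}, the part of $\mc{Z}$ over $J+\mc{P}$ is covered by $O(2^{l(k+\dim\mc{P})})$ sets of diameter less than $2^{-l}$. Each projects into a ball of volume $O(2^{-l\dim\mc{P}})$ in $\mc{P}$. Therefore
\[
\int_{\{\psi\in\mc{P}\,\mid\,J+\psi\in\mc{U}\}}\mc{N}(J+\psi,l)\,d\psi=O(2^{kl}).
\]
By Markov's inequality and the Borel-Cantelli lemma, in each coset of $\mc{P}$ almost every $J\in\mc{U}$ satisfies
\begin{equation}
\label{eqn:cover}
\mc{N}(J,l)\le l^22^{kl}
\end{equation}
for all sufficiently large $l$.

Now take charts $\mc{Z}^1,\ldots,\mc{Z}^b$, not necessarily distinct, with indices $k_a$, neighborhoods $\mc{U}_a$, and spaces of variations $\mc{P}_a$. The exceptional set of $J$ for each chart is Borel. By Fubini's theorem it meets every coset of $\mc{P}_1+\cdots+\mc{P}_b$ in a null set. So the $J$ which are exceptional for none of these charts are dense in $\bigcap_a\mc{U}_a$. Hence for each $l_0$, the condition that \eqref{eqn:cover} holds in all $b$ charts for some common $l\ge l_0$ is dense there. It is also open, by semicontinuity.

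It follows that for generic $J\in\bigcap_a\mc{U}_a$ and infinitely many $l$, the product $\mc{Z}^1_J\times\cdots\times\mc{Z}^b_J$ is covered by at most $l^{2b}2^{l\sum k_a}$ sets of diameter $O(2^{-l})$. So it has Hausdorff dimension at most $\sum_ak_a$, and it is empty if this sum is negative. The map sending $(x^1,\ldots,x^b)$ to the union of the graphs is Lipschitz for our Hausdorff distance, because $\sup e^{-s^2/2}|x|\le c\|x\|_{\mc{X}}$.

Hausdorff dimension bounds pass to countable unions. Taking $b=1$ and the countable covers of \S\ref{sec:charts}, one for each value of $I-D$, proves (b). For (c), let $C$ be any flow line, with components $C_1,\ldots,C_b$. Each $C_a$ is connected, so it lies in one of these charts, of index $k_a=\ind(C_a)-\kappa(C_a)$. By Theorem~\ref{thm:identity},
\[
\sum_ak_a\le\ind(C)=I(C)-\Delta(C)-h(C).
\]
There are countably many finite tuples of charts, so (c) follows. This completes the proof of Theorem~\ref{thm:main}.

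\section{An example}
\label{sec:example}

We now show that $\kappa$ can be arbitrarily large for flow lines which persist under perturbation of $J$.

Let $\phi(z)=e^{-2\pi\ii\theta}z$ on $\C P^1$, with $\theta\in(0,1/2)$ irrational, and let $J_*$ be the standard complex structure. The periodic orbits are the two poles, and they are nondegenerate. The functions $w=e^{2\pi(s+\ii t)}$ and $f=w^{-\theta}z$ identify $\R\times Y$ with $\C^*\times\C P^1$. Define rational functions by
\[
g_1(y)=y,\qquad g_{k+1}(y)=y^2+1/g_k(y).
\]
By induction, $g_k$ has degree $2k-1$, is unramified at $0$, and has $g_k(\infty)=\infty$ and $g_k(0)\in\{0,\infty\}$. Also $g_k(y)\ne g_k(-y)$ for $y\in\C^*$. So
\[
w=u^2,\qquad f=f(u)=1+1/g_k(1/u)\qquad(u\in\C^*)
\]
defines an embedded cylinder $C$. It has an outgoing end at $z=\infty$ and an incoming end at $z=0$, each of multiplicity $2$.

Use the trivializations given by $1/f$ and $f$ at these two orbits. At each end $(q,p)=(2,0)$, and the lattice point $(1,0)$ contributes $2$ to $\Delta$. The normal bundle is $f^*T\C P^1$, of degree $4k-2$, so $\ind(C)=2(4k-2)+2=8k-2$.

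Since $f$ is unramified at $\infty$, the outgoing end has $r_{12}=-1/2$ and contributes nothing to $h$ or $\kappa$. The equation $f(u)=f(-u)$ has $4k-2$ solutions on the sphere, counted with multiplicity. One is at $\infty$ and none are in $\C^*$, so $4k-3$ are at $0$. Thus the incoming end has $r_{12}=-(4k-3)/2$ after reflection. We obtain
\[
\Delta=4,\qquad h=\kappa=4k-4,\qquad I=12k-2,\qquad I-D=4k+2.
\]

The kernel of $L$ on $\mc{X}$ consists of the holomorphic sections of $f^*T\C P^1$ over the sphere whose Taylor coefficients at $0$ of orders $1,3,\ldots,4k-5$ vanish. These are $2k-2$ independent conditions on a complex vector space of dimension $4k-1$. So the kernel has real dimension $4k+2$, and $L$ is surjective by Proposition~\ref{prop:index}. By the implicit function theorem and Lemma~\ref{lem:embedded}, for every $J$ near $J_*$ there is a manifold of such flow lines of dimension $4k+2$.

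\section{Concluding remarks}

1. The upper and lower Conley-Zehnder indices are needed in Theorem~\ref{thm:main}(b). If $\phi$ is the identity, then unions of $d$ distinct trivial cylinders have $I=2d$ and $D=0$, and they form a space of dimension $2d$ for every $J$. So the bound is attained. An additive index would vanish on these flow lines, so no additive index can give such a bound. Our $I$ is subadditive under concatenation, and additive when the intermediate orbits are nondegenerate. We do not claim that the moduli spaces are manifolds in the degenerate case.

2. The hypothesis on parallel components enters only through Lemma~\ref{lem:surjective}. An $\R$-invariant variation of $J$ acts in the same way on a component and on its translates, while the decay conditions can couple their ends. We have not determined whether the term $\kappa$ can be retained for such flow lines. For them we have proved only the bound in Theorem~\ref{thm:main}(c).

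3. As in \cite{h02}, convergence of each end to a periodic orbit is part of our definition of a curve. Siefring \cite{s17} constructed finite energy planes, for degenerate contact forms, whose ends have a continuum of limiting orbits. Our theorems do not address such curves.

\end{document}
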